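\documentclass{llncs}
\usepackage{amsmath,amssymb}

\newcommand{\PF}{\noindent{\bf Proof: }}
\newcommand{\QED}{\hspace*{\fill}{$\Box$}\medskip}
\newcommand{\BW}{\mathcal{B}}
\newcommand{\hex}{\mathrm{hex}}
\newcommand{\inn}{\mathrm{in}}
\newcommand{\out}{\mathrm{out}}
\newcommand{\eps}{\varepsilon}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{corol}[thm]{Corollary}
\newtheorem{propo}[thm]{Proposition}

\begin{document}

\title{Counting hexagonal patches is equivalent to context-free parsing}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
A hexagonal patch is a disc-shaped plane graph made of hexagons, three around each inner vertex. Bonsma and Breuer showed that the patches with a given boundary degree sequence of length $k$ can be counted with $O(k^3)$ operations, and asked whether this can be improved. We show that $O(k^{\omega+\eps})$ operations suffice, where $\omega\le 9/4$ is the matrix multiplication exponent. We also prove, without any hardness assumption, that the optimal exponent is exactly that of context-free parsing: counting the parse trees of any fixed grammar reduces to counting patches in linear time, and there is a converse reduction with logarithmic overhead. Finally, we count the immersed discs bounded by an arbitrary $n$-gon with $O(n^{\omega+\eps})$ operations, which improves the cubic bound of Shor and Van Wyk.
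\end{abstract}

\section{Introduction}

Precise definitions of the terms used here follow in Section~\ref{sec:prelim}. A {\em hexagonal patch} is a 2-connected plane graph whose inner faces are hexagons, and whose vertices have degree 3, except that degree 2 is allowed on the boundary. Such graphs model benzenoid hydrocarbons. The sequence of degrees along the boundary is a {\em boundary code} of the patch. Guo, Hansen and Zheng~\cite{GHZ02} found that the code does not determine the patch. The problem {\em Hexagonal Patch} asks for the number of patches with a given code of length $k$, and its decision version asks whether this number is positive.

Deza, Fowler and Grishukhin~\cite{DFG01} gave a superexponential decision algorithm. Bonsma and Breuer~\cite{BB} showed that the patches correspond to certain non-crossing perfect matchings, and obtained the bound $O(k^3)$, with arithmetic at unit cost. Their first open question is whether this can be improved. We know of no later improvement and of no hardness result.

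\medskip

{\em We show that Hexagonal Patch can be solved with $O(k^{\omega+\eps})$ operations, and that up to a logarithmic factor in the input length it is equivalent to counting parse trees of a fixed context-free grammar.} Here $\eps>0$ is arbitrary, and $\omega\le 9/4$ by a recent result of OpenAI~\cite{OAI26,DLSW26}. Both reductions preserve the number of solutions, so the decision version is equivalent to context-free recognition as well. The optimal exponent for patches therefore equals the optimal exponent for parsing. In particular, an algorithm for patches with exponent below $\omega$ exists if and only if Valiant's bound for parsing~\cite{Val75}, from 1975, can be beaten by a polynomial factor for every fixed grammar.

The upper bound is the easy part. It combines the correspondence of~\cite{BB} with Valiant's method, which is known to apply to counting recurrences~\cite{ZTZ11}. Most of the work goes into the reduction from grammars to patches. This reduction substitutes a fixed string of twos and threes for each input letter and adds a fixed prefix and suffix. In this sense boundary codes behave like Greibach's hardest context-free language~\cite{Gre73}.

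The reduction rests on the following idea. We let the boundary run up and down through a bounded part of the hexagonal lattice, so that a patch pairs upward strands with downward strands. The shapes of the strands can enforce a prescribed relation on these pairs, subject to two geometric constraints. Within these constraints we build a block of strands that cancels internally except for one transition of a pushdown automaton, which the patch may choose. The pattern of this block comes from Lambek's construction of a common subtype of two types~\cite{Lam58}; see~\cite{KM04} for its setting in pregroups. Safiullin's theorem on Lambek grammars with one type per letter~\cite{Saf07} is a logical counterpart of our reduction. We use no results from that theory.

A related problem from topology asks for the immersed discs bounded by a closed curve~\cite{Bla67}. For polygons with $n$ vertices, Shor and Van Wyk~\cite{SW92} solve it in essentially cubic time, and Evans and Wenk~\cite{EW20} ask whether existence can be decided in time $o(n^3)$. {\em We show that these discs can be counted with $O(n^{\omega+\eps})$ operations, and that this problem too is at least as hard as parsing.}

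The paper is organized as follows. Section~\ref{sec:prelim} contains definitions and the result of~\cite{BB} on which we build. In Section~\ref{sec:walks} we introduce graded words and realize their matchings by patches. In Section~\ref{sec:grammars} we simulate grammars by graded words. Section~\ref{sec:counting} gives the algorithm and the converse reduction, and Section~\ref{sec:summary} assembles the main theorem. Polygons are treated in Section~\ref{sec:polygons}, and open questions in Section~\ref{sec:discussion}. A star marks a statement that is proved in the appendix.

\section{Preliminaries}
\label{sec:prelim}

A {\em solution} for $X=X_0\ldots X_{k-1}\in\{2,3\}^k$ is a hexagonal patch together with a labelling $B_0,\ldots,B_{k-1}$ of its boundary cycle, in order, such that $B_i$ has degree $X_i$. Let $\hex(X)$ be the number of solutions up to isomorphisms that preserve the labels.

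A {\em perfect planar matching} (PPM) of the positions $1,\ldots,2m$ is a partition into pairs, called {\em chords}, with no two chords $\{i,j\}$, $\{i',j'\}$ such that $i<i'<j<j'$. {\em Gap $i$} lies between positions $i$ and $i+1$, and gap $2m$ between $2m$ and $1$. When the positions are placed on a circle, the chords cut the disc into $m+1$ {\em regions}. The gaps of a region are cyclically ordered: for a chord with ends $i$ and $j$, in either order, the gap before $j$ is {\em succeeded} by the gap after $i$. If $i<j$, the region containing these two gaps is the region {\em under} the chord. The only region that is under no chord is the one containing gap $2m$.

The {\em brickwall} $\BW$ has vertex set $\mathbb{Z}^2$, all horizontal edges $(x,h)(x+1,h)$, and the vertical edges $(x,h)(x,h+1)$ with $x+h$ even. The vertices $(x,h)$ form {\em line $h$}. Walks never turn back, so at each visit to a vertex one incident edge is unused; call it the {\em free edge}. The walk makes a {\em left turn} if the free edge is on its right, and a {\em right turn} otherwise. The {\em code} of a closed walk $W$ has a 2 for each right turn and a 3 for each left turn. The {\em turning number} $t(W)$ is the number of right turns minus the number of left turns, divided by 6.

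Following~\cite{BB}, a {\em PA-index} is an index at which $W$ makes a left turn and the free edge is horizontal. It {\em points} left or right, in the direction of this edge. A {\em possible assignment} (PA) consists of a right-pointing and a left-pointing PA-index on the same line, the former strictly to the left of the latter. A {\em proper assignment set} is a PPM of the PA-indices, in their order along $W$, all of whose chords are PAs.

\begin{thm}[Bonsma and Breuer~\cite{BB}]
\label{thm:BB}
If $X$ is the code of a closed walk $W$ in $\BW$ with $t(W)=1$, then $\hex(X)$ is the number of proper assignment sets of $W$. If there is no such walk, then $\hex(X)=0$.
\end{thm}

The walk is found, or shown not to exist, in linear time by following the turns prescribed by $X$ from any starting edge.

A {\em grammar} is a context-free grammar without empty rules and without rules $A\to B$. Repeated rules are allowed and count as different. Every context-free language without the empty word has such a grammar. We write $G(w)$ for the number of parse trees of $w$ in $G$. Grammars are always fixed, and only $w$ is input.

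{\em Time} refers to a RAM with words of logarithmic length. When we count {\em operations}, arithmetic on integers of linear length has unit cost. This convention is also needed for the bound of~\cite{BB}, since $\hex(X)$ can be exponential in $k$. Finally, $\omega$ is the exponent of matrix multiplication over $\mathbb{Q}$.

\section{From Graded Words to Walks in the Brickwall}
\label{sec:walks}

We first isolate a matching problem on words that patches can express exactly. A {\em graded alphabet} consists of a finite set $\Gamma$, an integer $K\ge1$, maps
\[
\theta:\Gamma\to\mathbb{Z},\qquad \inn:\Gamma\to\{0,\ldots,K\},\qquad \out:\Gamma\to\{1,\ldots,K+1\},
\]
and a set $R$ of ordered pairs $(y,y')$ with $\theta(y')=\theta(y)+1$. We call $\theta(y)$ the {\em grade} of $y$. In a word $Y=y_1\ldots y_{2m}$, a gap $i<2m$ is
\begin{itemize}
\item {\em rising} if $\theta(y_{i+1})=\theta(y_i)+1$, $\out(y_i)=K+1$ and $\inn(y_{i+1})=0$;
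\item {\em falling} if $\theta(y_{i+1})=\theta(y_i)-1$ and $\out(y_i)=\inn(y_{i+1})$. This common value is the {\em rank} of the gap.
\end{itemize}
The word is {\em graded} if every gap $i<2m$ is rising or falling, $\theta(y_1)=1$, $\theta(y_{2m})=2$, $\inn(y_1)=0$ and $\out(y_{2m})=K+1$. We then count gap $2m$ as rising. So a graded word has $m+1$ rising gaps and $m-1$ falling gaps.

A PPM of a graded word is {\em valid} if every chord $\{i,j\}$ with $i<j$ satisfies
\begin{description}
\item[(V1)] $(y_i,y_j)\in R$, and
\item[(V2)] $\inn(y_i)<\out(y_j)$ and $\inn(y_j)<\out(y_i)$.
\end{description}
Condition (V2) holds for all chords exactly when the rank strictly increases whenever a falling gap is succeeded by a falling gap in its region.

\begin{lem}
\label{lem:onerising}
A PPM of a graded word satisfies $\theta(y_j)=\theta(y_i)+1$ for all chords $\{i,j\}$ with $i<j$ if and only if every region contains exactly one rising gap.
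\end{lem}
\PF
Suppose the equation holds for all chords nested inside $\{i,j\}$. Let the region under $\{i,j\}$ have $c$ further chords, and hence $c+1$ gaps, of which $p$ are rising. Then
\[
\theta(y_j)-\theta(y_i)=c+p-(c+1-p)=2p-1.
\]
Induction on $j-i$ gives the equivalence for the $m$ regions under chords. If each of these contains one rising gap, then one rising gap is left for the last region.
\QED

\begin{corol}
\label{cor:norepeat}
In a valid PPM, two different gaps of one region cannot both follow the same letter of $\Gamma$, and cannot both precede the same letter of $\Gamma$.
\end{corol}
\PF
Such gaps would both be rising, or both be falling with equal rank. But the region has only one rising gap, and going around from it the ranks strictly increase.
\QED

{\em Walk construction:}
Call a letter {\em up} if its grade is odd and {\em down} otherwise. Up and down letters alternate in a graded word. Let $u_1,\ldots,u_s$ be the up letters of $\Gamma$, and put $\lambda=4K+8$ and $H=(s+1)\lambda$. For $y\in\Gamma$ we define $f_y:\{0,\ldots,H\}\to\mathbb{Z}$, first at the multiples of $\lambda$:
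\[
\begin{array}{l|c|l|c}
 & f_y(0) & \ f_y(i\lambda)\text{ for }1\le i\le s & f_y(H)\\ \hline
y\text{ up} & \ 4\,\inn(y)+2\ & \ 2\text{ if }y=u_i,\text{ otherwise }0 & \ 2-4\,\out(y)\\
y\text{ down}\ & 4\,\out(y) & \ 4\text{ if }(u_i,y)\in R\text{ or }(y,u_i)\in R,\text{ otherwise }2\ & -4\,\inn(y)
\end{array}
\]
For $0\le i\le s$ and $0<h<\lambda$, put
\[
f_y(i\lambda+h)=\max\{f_y(i\lambda)-h,\ f_y((i+1)\lambda)-(\lambda-h)\}.
\]
Consecutive values in the table are even and differ by less than $\lambda$. Hence $f_y$ changes by $\pm1$ in each step, and $f_y(h)\equiv h \pmod 2$. The interpolation preserves strict inequalities. So for an up letter $u$ and a down letter $d$, the table shows that
\begin{equation}
\label{eq:order}
f_u<f_d\text{ everywhere}\iff
\begin{cases}
(u,d)\in R\text{ or }(d,u)\in R,\text{ and}\\
\inn(u)<\out(d)\text{ and }\inn(d)<\out(u).
\end{cases}
\end{equation}

The {\em strand} of $y$ is the path between lines $0$ and $H+1$ formed by the vertical edges $(f_y(h),h)(f_y(h),h+1)$ for $0\le h\le H$, with one horizontal edge between consecutive ones. It is directed upwards if $y$ is up and downwards otherwise.

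For a graded word $Y$, the closed walk $W(Y)$ traverses the strands of $y_1,\ldots,y_{2m}$ in order. At each gap it follows a {\em cap} from the end of one strand, with abscissa $a$, to the start of the next, with abscissa $b$.
\begin{itemize}
\item At a falling gap the cap is the horizontal path from $a$ to $b$. By the table, it goes two steps to the left on line $H+1$, or two steps to the right on line $0$.
\item At a rising gap after an up letter we have $a<b$, and the cap has the corners
\[
(a,H+1),\ (a-1,H+1),\ (a-1,H+2),\ (b+1,H+2),\ (b+1,H+1),\ (b,H+1).
\]
\item At a rising gap after a down letter we have $a>b$, and the cap has the corners
\[
(a,0),\ (a+1,0),\ (a+1,-1),\ (b-1,-1),\ (b-1,0),\ (b,0).
\]
\end{itemize}

\begin{lem}
\label{lem:realize}
For every graded word $Y$ we have $t(W(Y))=1$, and the proper assignment sets of $W(Y)$ correspond bijectively to the valid PPMs of $Y$.
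\end{lem}
\PF
The number of right turns minus left turns is $0$ over the inner vertices of a strand. Over all vertices of a cap it is $3$ for a rising gap and $-3$ for a falling gap. So $6t(W(Y))=3(m+1)-3(m-1)=6$.

Each strand has exactly one PA-index on each line $h\in\{0,\ldots,H+1\}$, and there are no others. Put $f_y(-1)=f_y(0)$ and $f_y(H+1)=f_y(H)$. For an up letter $u$ this index points right and has abscissa $\max\{f_u(h-1),f_u(h)\}$. For a down letter $d$ it points left and has abscissa $\min\{f_d(h-1),f_d(h)\}$. Since $f_d-f_u$ is even and both functions have steps $\pm1$, the two strands form a PA on every line if and only if $f_u<f_d$ everywhere.

Given a valid PPM of $Y$, join the PA-indices of matched strands line by line. By (\ref{eq:order}) these pairs are PAs. They do not cross, since matched strands meet the lines in opposite orders. This maps valid PPMs injectively to proper assignment sets.

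Conversely, let $A$ be a proper assignment set. It has $m(H+2)$ chords and $m(H+2)+1$ regions. A gap of $A$ is a part of the walk between consecutive PA-indices. It is an {\em up step} or a {\em down step} between adjacent lines, a top cap, or a bottom cap. Every chord joins an up strand and a down strand on the same line. Hence, within a region, an up step is succeeded by a down step between the same two lines and vice versa, a top cap by a top cap, and a bottom cap by a bottom cap.

When we go around a region of top caps, every chord and every falling cap moves us to the left. So the region contains a rising cap. The same holds for bottom caps, where these moves are to the right. Thus every region contains an up step or a rising cap. There are $m(H+1)+(m+1)$ of these, which equals the number of regions. So every region contains exactly one. (A similar count is used in~\cite{BB}.)

It follows that a region of steps consists of one up step and one down step. Therefore a strand has the same partner on adjacent lines, and so on all lines. Hence $A$ arises from a PPM $M$ of $Y$ whose chords satisfy both sides of (\ref{eq:order}). The regions of $M$ correspond to the regions of caps, so each has one rising gap. By Lemma~\ref{lem:onerising} the left letter of each chord has the smaller grade. So each chord belongs to $R$ in the order required by (V1), and $M$ is valid.
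\QED

\begin{thm}
\label{thm:words}
For every graded alphabet there is a homomorphism $\eta:\Gamma^*\to\{2,3\}^*$ such that $\hex(\eta(Y))$ is the number of valid PPMs of $Y$, for every graded word $Y$.
\end{thm}
\PF
In a graded word, $\out(y)$ determines the value of $\inn$ at the next letter. So the cap after $y$ depends only on $y$. The edges before and after a cap are vertical, so the turns at its ends also depend only on $y$. Let $\eta(y)$ list the turns at the inner vertices of the strand of $y$ and at all vertices of this cap. Then $\eta(Y)$ is the code of $W(Y)$, for a suitable starting vertex. Apply Lemma~\ref{lem:realize} and Theorem~\ref{thm:BB}.
\QED

\section{From Grammars to Graded Words}
\label{sec:grammars}

Throughout this section $G$ is a grammar with terminal alphabet $\Sigma$. We turn $G$ into a pushdown automaton and represent its states and stack symbols by chords. By (V2), a region can contain only boundedly many gaps. So the automaton may return to a stack level only boundedly often before it pops that level. The double Greibach normal form~\cite{Ros67} achieves this. We include a proof because we need multiplicities.

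\begin{lem}[*]
\label{lem:normal}
There is a grammar $G'$ with $G'(w)=G(w)$ for all $w$, in which every rule is {\em short}, of the form $Z\to a$, or {\em long}, of the form $Z\to aZ_1\ldots Z_\nu b$. Here $a,b\in\Sigma$, $\nu\ge0$, and the $Z_i$ are nonterminals.
\end{lem}

Assume that $G$ has this form. The {\em states} are the pairs $(\rho,i)$, where $\rho$ is a long rule with nonterminals $Z_1,\ldots,Z_\nu$ and $0\le i\le\nu$. For $i<\nu$, the state $q=(\rho,i)$ {\em expects} $Z_{i+1}$, and we put $q^+=(\rho,i+1)$. We add an initial state $(\rho_0,0)$, which expects the start symbol, and a final state $(\rho_0,0)^+=(\rho_0,1)$. Each {\em transition} reads one letter and leads from a source state to a target state:
\begin{itemize}
\item If $q$ expects $Z$, each short rule $Z\to a$ gives a {\em neutral} transition from $q$ to $q^+$ that reads $a$.
\item If $q$ expects $Z$, each long rule $\rho=(Z\to a\ldots)$ gives a transition from $q$ to $(\rho,0)$ that reads $a$ and {\em pushes} $q^+$.
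\item Each long rule $\rho=(Z\to aZ_1\ldots Z_\nu b)$ and each state $q$ give a transition from $(\rho,\nu)$ to $q$ that reads $b$ and {\em pops} $q$.
\end{itemize}
After adding unreachable rules, we may assume that every letter is read by some transition. A run is {\em accepting} if it leads from the initial to the final state, and starts and ends with an empty stack.

\begin{propo}
\label{propo:runs}
The number of accepting runs that read $w$ is $G(w)$.
\end{propo}
\PF
Reading the leaves of a parse tree from left to right gives an accepting run. Conversely, consider a push with target $(\rho,0)$ in an accepting run. Until the corresponding pop, the states visited at the new stack height are $(\rho,0),(\rho,1),\ldots,(\rho,\nu)$, in this order. The run passes from $(\rho,i-1)$ to $(\rho,i)$ by a neutral transition or by a nested push and pop, in both cases for a rule of $Z_i$. The same holds for $\rho_0$ at height zero. This recursively determines the unique tree that gives the run.
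\QED

{\em Word construction:}
Let $T_1,\ldots,T_s$ be the transitions that read $a\in\Sigma$. The {\em block} of $a$ is
\[
Y_a=x^1\,\ell^1z^1r^1\;x^2\,\ell^2z^2r^2\ \cdots\ x^{s-1}\,\ell^{s-1}z^{s-1}r^{s-1}\;x^s,
\]
where
\[
x^j=x^j_1\ldots x^j_8,\qquad \ell^j=\ell^j_8\ldots\ell^j_1,\qquad z^j=z^j_1\ldots z^j_8,\qquad r^j=r^j_8\ldots r^j_1.
\]
All these letters are distinct, and different terminals use disjoint sets of letters. We also write $x^T$ for $x^j$ when $T=T_j$. With $(g_1,\ldots,g_8)=(1,2,1,0,1,2,1,0)$, the grades are
\[
\theta(x^j_p)=\theta(z^j_p)=g_p,\qquad\theta(\ell^j_p)=g_p-1,\qquad\theta(r^j_p)=g_p+1.
\]
For $w=w_1\ldots w_n$ we use four more letters, also of grade $g_p$, and put
\[
Y(w)=x^\vdash_7x^\vdash_8\ Y_{w_1}\cdots Y_{w_n}\ x^\dashv_1x^\dashv_2.
\]
We regard the initial state as the target of $\vdash$, and the final state as the source of $\dashv$.

The relation $R$ consists of the {\em local pairs}
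\[
(x^j_p,r^j_p),\qquad(\ell^j_p,z^j_p),\qquad(z^j_p,r^j_p),\qquad(\ell^j_p,x^{j+1}_p)
\]
of each $Y_a$, and of the following {\em run pairs}:
\begin{itemize}
\item $(x^T_8,x^{T'}_1)$ and $(x^T_7,x^{T'}_2)$, if the target of $T$ is the source of $T'$;
\item $(x^T_4,x^{T'}_3)$ and $(x^T_3,x^{T'}_6)$, if $T$ pushes the symbol that $T'$ pops;
\item $(x^T_5,x^T_6)$ if $T$ is a push, $(x^T_4,x^T_5)$ if $T$ is not a push, and $(x^T_3,x^T_6)$ if $T$ is neutral.
\end{itemize}

Consecutive grades in $Y(w)$ differ by one. Write $y|y'$ for the gap between adjacent letters $y$ and $y'$. The grade rises at $\ell^j_1|z^j_1$, at $z^j_8|r^j_8$, and at both ends of every block. Let $s^*$ be the total number of transitions. The gaps at which the grade falls get the following ranks.
\[
\begin{array}{l|l}
\text{gap} & \ \text{rank}\\ \hline
r^j_1|x^{j+1}_1 & \ j\\
x^j_8|\ell^j_8 & \ s^*+j\\
x^T_6|x^T_7 & \ 2i+1,\text{ where the target of $T$ is }(\rho,i)\\
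x^T_2|x^T_3 & \ 2i+2,\text{ where the source of $T$ is }(\rho,i)\\
x^T_3|x^T_4\text{ for a pop }T\ & \ 2\\
\text{all others} & \ 1
\end{array}
\]
Let $K$ be the largest rank. The types and ranks of the gaps next to a letter do not depend on where it occurs. They therefore define $\inn$ and $\out$, and every $Y(w)$ is a graded word over one fixed graded alphabet.

We say that a PPM {\em selects} $T_i$ in a block of $Y(w)$ if, within this block and letter by letter,
\begin{itemize}
\item for $j<i$ it matches $x^j$ with $r^j$, and $\ell^j$ with $z^j$;
\item for $i\le j<s$ it matches $\ell^j$ with $x^{j+1}$, and $z^j$ with $r^j$.
\end{itemize}
These chords do not cross. They cover the block except for $x^i$, and none of them passes over $x^i$. The relation $R$ also allows local pairs between different copies of a block. The main point of the next lemma is that the geometry excludes them.

\begin{lem}
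\label{lem:select}
Every valid PPM of $Y(w)$ selects a transition in every block.
\end{lem}
\PF
An $\ell$-letter is always the left end of its chord, and an $r$-letter is always the right end.

(1) {\em Each $z^j$ is matched entirely with $\ell^j$ or entirely with $r^j$, in its own block.} Suppose $z^j_p$ is matched with a copy of $r^j_p$ in a later block. Then the letter $r^j_p$ of its own block needs a partner strictly between $z^j_p$ and itself, and there is none. By symmetry, $z^j_p$ is not matched into an earlier block. Since chords do not cross, there is a $c$ such that $z^j_1,\ldots,z^j_c$ are matched into $\ell^j$ and the other letters of $z^j$ into $r^j$. If $0<c<8$, the letters strictly between $\ell^j_{c+1}$ and $r^j_c$ are matched among themselves. As $(\ell^j_{c+1},r^j_c)\notin R$, the chords at these two letters cross. So $c\in\{0,8\}$.

(2) {\em No local pair is used between different blocks.} Otherwise take a shortest such chord. By (1) it has the form $(x^j_p,r^j_p)$ or $(\ell^j_p,x^{j+1}_p)$.

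In the first case, consider the block of the right end. There $z^j$ is matched with $\ell^j$, by (1). The chords at $r^j_8,\ldots,r^j_{p+1}$ are nested inside the chosen one, so by minimality they end at $x^j_8,\ldots,x^j_{p+1}$ in this block. Hence the letters of this block strictly between $x^j_p$ and $r^j_p$ are matched among themselves. The gap after this copy of $x^j_p$ therefore lies in the region under the chosen chord. So does the gap after the left end of the chord, which is another copy of $x^j_p$. This contradicts Corollary~\ref{cor:norepeat}.

In the second case, consider the block of the left end. In the same way, its letters strictly between $\ell^j_p$ and $x^{j+1}_p$ are matched among themselves. So the region under the chord contains the gaps before two copies of $x^{j+1}_p$, again a contradiction.

(3) By (1) and (2), in each block and for each $j<s$, either $r^j$ is matched with $x^j$, or $\ell^j$ is matched with $x^{j+1}$. The second alternative for $j$ excludes the first for $j+1$, because both use $x^{j+1}$. So for some $i$ the first alternative holds exactly for $j<i$, and $T_i$ is selected.
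\QED

\begin{lem}
\label{lem:extend}
Choose one transition in every block of $Y(w)$. If these form an accepting run, then exactly one valid PPM selects them. Otherwise none does.
\end{lem}
\PF
The selection leaves the words $x^T$ of the chosen transitions and the four end letters. Only run pairs are available for them. Each letter occurs in run pairs on one side only, so it can be read as an opening or a closing bracket. The word $x^T$ reads
\[
\texttt{)) ((() ((}\qquad\quad\texttt{)) )()) ((}\qquad\quad\texttt{)) (()) ((}
\]
for a push, a pop and a neutral transition, respectively. The only candidate is thus the usual matching of brackets. It joins each $x_7x_8$ to the next $x_1x_2$, and it uses the run pairs listed for a single $T$. What remains are $x_3,x_4$ of the pushes and $x_3,x_6$ of the pops, which are joined in stack order. So a PPM satisfying (V1) exists exactly when the transitions form an accepting run, and it is then unique.

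It remains to check (V2) for this PPM. By Lemma~\ref{lem:onerising} every region has exactly one rising gap, so only regions with at least three gaps matter. A region has at most two gaps if it lies under a local pair, under a pair $(x^T_7,x^{T'}_2)$, or under a pair inside one $x^T$. For each of the other regions we list the ranks in cyclic order, starting after the rising gap.

Under $(x^T_8,x^{T'}_1)$, the rising gap is the one at the boundary of the blocks. It is succeeded by gaps $r^j_1|x^{j+1}_1$ of the second block with increasing $j$, and then by gaps $x^j_8|\ell^j_8$ of the first block with increasing $j$. Either list may be empty. The ranks increase, since those of the first list are below $s^*$.

Under $(x^T_3,x^{T'}_6)$, for a push $T$ and a pop $T'$, the rising gap is $x^{T'}_5|x^{T'}_6$. It is succeeded by $x^T_3|x^T_4$ and $x^{T'}_3|x^{T'}_4$, with ranks 1 and 2.

Under $(x^T_4,x^{T'}_3)$, for a push $T$ with target $(\rho,0)$, the rising gap is $x^T_4|x^T_5$. The run visits $(\rho,0),\ldots,(\rho,\nu)$ at this stack height. Each visit contributes the gap $x_6|x_7$ of the transition that enters the state, and then the gap $x_2|x_3$ of the transition that leaves it. The ranks are $1,2,\ldots,2\nu+2$.

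Finally, the region of the last gap contains $x_2|x_3$ of the first transition and $x_6|x_7$ of the last transition, with ranks 2 and 3.
\QED

\begin{thm}
\label{thm:hard}
For every grammar $G$ there are words $X_\vdash,X_\dashv\in\{2,3\}^*$ and a homomorphism $\varphi:\Sigma^*\to\{2,3\}^*$ such that
\[
\hex(X_\vdash\,\varphi(w)\,X_\dashv)=G(w)\qquad\text{for all }w\in\Sigma^*.
\]
\end{thm}
\PF
By Proposition~\ref{propo:runs} and Lemmas~\ref{lem:select} and~\ref{lem:extend}, $Y(w)$ has $G(w)$ valid PPMs. Take $\eta$ from Theorem~\ref{thm:words}, and put $X_\vdash=\eta(x^\vdash_7x^\vdash_8)$, $\varphi(a)=\eta(Y_a)$ and $X_\dashv=\eta(x^\dashv_1x^\dashv_2)$.
\QED

\section{Counting Perfect Planar Matchings}
\label{sec:counting}

We now turn to upper bounds. We use the following form of Valiant's method~\cite{Val75}; compare~\cite{ZTZ11}.

\begin{lem}[*]
\label{lem:valiant}
Let $A^1,\ldots,A^c$ be a constant number of integer tables, indexed by the pairs $0\le i<j\le n$. Suppose the entries at $(i,j)$ can be computed with $O(1)$ operations from the input, from entries at proper subintervals of $[i,j]$, and from the sums $\sum_{i<l<j}A^a_{il}A^b_{lj}$. Then all tables can be computed with $O(n^{\omega+\eps})$ operations.
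\end{lem}

\begin{thm}
\label{thm:PPM}
The PPMs contained in a graph with vertex set $\{0,\ldots,n-1\}$ can be counted with $O(n^{\omega+\eps})$ operations on integers of $O(n)$ bits. Their existence can be decided in time $O(n^{\omega+\eps})$.
\end{thm}
\PF
Let $N_{ij}$ count the PPMs of the subgraph on $\{i,\ldots,j-1\}$, with $N_{ii}=1$. Let $C_{ij}$ count those that contain the chord $\{i,j-1\}$. Then $C_{ij}=N_{i+1,j-1}$ if $\{i,j-1\}$ is an edge, and $C_{ij}=0$ otherwise. Distinguishing the partner of $i$ gives
\[
N_{ij}=C_{ij}+\sum_{i<l<j}C_{il}N_{lj}.
\]
So Lemma~\ref{lem:valiant} applies, and all entries are at most $2^n$. A fixed recursive matrix multiplication scheme, with its denominators cleared, increases bit lengths by a constant factor plus $O(\log n)$. For the decision version, replace each positive entry by 1 as soon as it is computed. This preserves the set of nonzero entries, and all numbers then have $O(\log n)$ bits.
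\QED

The next statement shows that any faster parser would also give a faster algorithm for patches, whatever method it uses.

\begin{thm}
\label{thm:easy}
There is a grammar $G_0$ such that from any $X\in\{2,3\}^k$ one can compute, in time $O(k\log k)$, a word $w$ of length $O(k\log k)$ with $G_0(w)=\hex(X)$.
\end{thm}
\PF
Suppose first that $X$ is the code of a closed walk with turning number 1 and at least one PA-index. Translate the walk so that all coordinates are nonnegative and have $b=O(\log k)$ bits. Encode each PA-index by $b$ {\em digits}, enclosed in the symbols $\langle$ and $\rangle$. A digit records the direction in which the index points, one bit of its height, and the corresponding bit of its abscissa. The most significant digit comes first if the index points right, and last if it points left. Let $w$ be the concatenation of these encodings in the order of the walk.

Take two encodings, and read the earlier one forwards and the later one backwards, in parallel. If the directions are opposite, the digits read together have equal significance. A deterministic finite automaton on pairs of digits can therefore test whether the two indices form a PA, since equality and order of binary numbers can be tested from either end. This automaton does not depend on $b$. Let $s_0$ be its initial state and $\delta$ its transition function. The grammar $G_0$ has start symbol $S$ and the rules
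\[
S\to\langle\,C_{s_0}\,\rangle,\qquad S\to\langle\,C_{s_0}\,\rangle\,S,\qquad C_s\to\alpha\,C_{\delta(s,\alpha,\beta)}\,\beta
\]
for all states $s$ and digits $\alpha,\beta$. For accepting $s$ it also has the rules $C_s\to\ \rangle\,\langle$ and $C_s\to\ \rangle\,S\,\langle$. A parse tree pairs the first index with a partner that passes the test, and parses the indices between them and after them recursively. So parse trees of $w$ correspond bijectively to proper assignment sets, and Theorem~\ref{thm:BB} applies.

In the remaining cases Theorem~\ref{thm:BB} gives $\hex(X)\in\{0,1\}$ directly, and we output a fixed word with this number of parse trees.
\QED

\section{Summary of the Algorithm and the Equivalence}
\label{sec:summary}

The {\em exponent} of a problem is the infimum of all $c\ge1$ such that inputs of length $n$ can be solved at cost $O(n^c)$. The exponent of context-free recognition, or of counting parse trees, is the supremum of these exponents over all fixed grammars.

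\begin{thm}
\label{thm:main}
\begin{enumerate}
\item For every $\eps>0$, Hexagonal Patch can be solved with $O(k^{\omega+\eps})\subseteq O(k^{9/4+\eps})$ operations, and its decision version in time $O(k^{\omega+\eps})$.
\item The decision version has the same exponent as context-free recognition.
\item Hexagonal Patch has the same exponent as counting parse trees, whether cost is measured in operations or in time.
\end{enumerate}
\end{thm}
\PF
Construct the walk for $X$, and return 0 if Theorem~\ref{thm:BB} says so. Otherwise form the graph of PAs on the at most $k$ PA-indices, in time $O(k^2)$, and apply Theorem~\ref{thm:PPM}. This proves the first statement. Theorem~\ref{thm:hard} turns an algorithm of cost $O(k^c)$ for patches into one of cost $O(n^c)$ for any fixed grammar. Theorem~\ref{thm:easy} turns an algorithm of cost $O(n^c)$ for $G_0$ into one of cost $O((k\log k)^c)$ for patches. Both reductions preserve the count, so the other two statements follow.
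\QED

Reductions to parsing now carry over to patches. For example, Abboud, Backurs and Vassilevska Williams~\cite{ABV18} reduce the detection of a $3q$-clique in an $N$-vertex graph, for fixed $q$, to the recognition of a word of length $O(N^{q+1})$ for a fixed grammar. Neither their reduction nor ours uses matrix multiplication. So a combinatorial $O(k^{3-\eps})$ algorithm for patches would give a combinatorial clique algorithm that beats exhaustive search by a polynomial factor, for all large $q$.

\section{From Polygons to Quadrangulations}
\label{sec:polygons}

Let $P$ be a closed polygon with vertices $v_1,\ldots,v_n$ and directed edges $e_i=v_iv_{i+1}$ of positive length. It may cross and overlap itself. We only require that the angle $\alpha_i$ on its right-hand side at $v_i$ lies strictly between $0$ and $2\pi$. Arithmetic on coordinates has unit cost.

A {\em filling} of $P$ is a continuous map from the closed disc to the plane that traces $P$ on the boundary, is a local homeomorphism in the interior, and maps a neighbourhood of each boundary point homeomorphically onto a small sector to the right of $P$. Fillings are counted up to homeomorphisms of the disc that fix the boundary pointwise. A filling pulls the Euclidean metric back to a flat metric on the disc. By the Gauss--Bonnet formula it can only exist if
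\begin{equation}
\label{eq:turn}
\sum_i(\pi-\alpha_i)=2\pi.
\end{equation}
Bonsma and Breuer~\cite{BB} ask how fillings are related to patches. For lattice walks, a standard covering argument gives the answer.

\begin{propo}[*]
\label{propo:fillings}
Draw $\BW$ with regular hexagons. Then a closed walk with code $X$ has exactly $\hex(X)$ fillings.
\end{propo}

Valiant's method has been applied to triangulations of simple polygons~\cite{ABB26}. For self-overlapping polygons, the recurrence of~\cite{SW92} tests the orientation of each triangle. This condition involves three indices at once, so Lemma~\ref{lem:valiant} does not apply directly. We use horizontal trapezoids instead, for which all conditions involve only two indices.

After a shear, found with $O(n^2)$ operations, vertices at different points have different heights. Every edge then goes {\em up} or {\em down}. Let $\Pi$ be an abstract convex $2n$-gon whose corners are named $v_1,e_1,\ldots,v_n,e_n$. A pair $\{v,e\}$ of a vertex and an edge is {\em admissible} if it is a side of $\Pi$, or if the height of $v$ lies strictly between those of the ends of $e$ and $v$ lies strictly on the right-hand side of the directed edge $e$. A dissection of $\Pi$ into quadrilaterals is {\em good} if all its diagonals are admissible and every quadrilateral reads $v,e,w,f$ in cyclic order, where $e$ goes up, $f$ goes down, and $v$ is strictly lower than $w$.

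\begin{lem}[*]
\label{lem:quad}
If (\ref{eq:turn}) holds, the fillings of $P$ correspond bijectively to the good dissections of $\Pi$.
\end{lem}

\begin{thm}
\label{thm:polygon}
The fillings of an $n$-gon can be counted with $O(n^{\omega+\eps})$ operations. Counting the parse trees of any fixed grammar reduces to this problem in linear time, with the count preserved.
\end{thm}
\PF
The second statement follows from Theorem~\ref{thm:hard} and Proposition~\ref{propo:fillings}. An affine map makes the coordinates integral.

For the first statement, test (\ref{eq:turn}) by counting the convex and the reflex local extrema of the height. Number the corners of $\Pi$ by $0,\ldots,2n-1$. For admissible $\{p,q\}$ with $p<q$, let $Q_{pq}$ count the good dissections of the polygon with corners $p,\ldots,q$, where $Q_{p,p+1}=1$. Put $Q_{pq}=0$ for all other pairs. For two vertices $p<q$ define
\begin{align*}
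V^+_{pq}&=[\,p\text{ is lower than }q\,]\sum_{p<l<q,\ l\text{ up}}Q_{pl}Q_{lq},\\
V^-_{pq}&=[\,p\text{ is higher than }q\,]\sum_{p<l<q,\ l\text{ down}}Q_{pl}Q_{lq},
\end{align*}
and let $V^\pm$ vanish elsewhere. Now let $\{p,q\}$ be admissible with $q>p+1$. Put $V=V^+$ if the edge in this pair goes down, and $V=V^-$ if it goes up. Distinguishing the quadrilateral on the side $\{p,q\}$ gives
\[
Q_{pq}=\sum_{p<l<q}V_{pl}Q_{lq}\ \text{ if $p$ is a vertex},\qquad
Q_{pq}=\sum_{p<l<q}Q_{pl}V_{lq}\ \text{ if $q$ is a vertex}.
\]
Keep two further copies of $Q$, restricted to the columns of up edges and of down edges. Then Lemma~\ref{lem:valiant} applies, and all entries are $2^{O(n)}$. By Lemma~\ref{lem:quad} the answer is $Q_{0,2n-1}$.
\QED

\section{Discussion}
\label{sec:discussion}

Theorem~\ref{thm:main} identifies the exponent of Hexagonal Patch with that of parsing. It does not give the numerical value, and we do not prove that the value is $\omega$. This is now the same question as the optimality of Valiant's parser.

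When the cost of long arithmetic is included, our algorithm computes the exact count in time $O(k^{\omega+1+\eps})$, compared with $k^{4+o(1)}$ for the cubic recurrence. We do not know whether subcubic time is possible in this model. By Theorem~\ref{thm:main}, the answer is the same as for parse trees.

The walks of Section~\ref{sec:walks} stay in a box that depends only on the grammar. Applying Theorem~\ref{thm:hard} to $G_0$ shows that one fixed finite part of the brickwall already contains the hardest instances, up to a logarithmic factor in their length. It would be interesting to remove this factor from Theorem~\ref{thm:easy}. Finally, our hard polygons are lattice walks and so are not in general position, and we leave open whether arbitrary polygons reduce to parsing with small overhead.

\appendix

\section{Proofs of Section~\ref{sec:grammars} and Section~\ref{sec:counting}}

{\bf Proof} of Lemma~\ref{lem:normal}:
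Introducing a private nonterminal for each terminal and for each proper suffix of a right-hand side does not change $G(w)$. So we may assume that all rules have the form $A\to BC$ or $A\to a$.

We work with formal series in the noncommuting letters of $\Sigma$, with coefficients in $\mathbb{N}$. A nonterminal $A$ also denotes the series that counts parse trees with root $A$. For nonempty $w$, let $L_{AB}(w)$ count the derivation trees with root $A$ whose leaves read $Bw$, and let $R_{AB}(w)$ count those whose leaves read $wB$. Call the series $A$, $L_{AB}$ and $R_{AB}$ {\em generators}. All have constant term zero. Put $\hat L_{AB}=L_{AB}+[A=B]$ and $\hat R_{AB}=R_{AB}+[A=B]$.

Distinguishing the lowest or the highest rule on the path from the root to the leaf $B$ gives
\begin{align*}
L_{AB}&=\sum_{D\to BC}C\,\hat L_{AD}=\sum_{A\to DC}\hat L_{DB}\,C,\\
R_{AB}&=\sum_{D\to CB}\hat R_{AD}\,C=\sum_{A\to CD}C\,\hat R_{DB},
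\end{align*}
where the sums range over rules. Define quotients by $(a^{-1}F)(w)=F(aw)$ and $(Fb^{-1})(w)=F(wb)$. Then
\[
a^{-1}C=\sum_{B\to a}\hat L_{CB},\qquad Cb^{-1}=\sum_{B\to b}\hat R_{CB}.
\]
If $F$ has constant term zero, then $a^{-1}(FF')=(a^{-1}F)F'$ and $(F'F)b^{-1}=F'(Fb^{-1})$. Hence the polynomials in the generators with coefficients in $\mathbb{N}$ are closed under both kinds of quotient. Every generator $Z$ satisfies
\[
Z=\sum_aZ(a)\,a+\sum_{a,b}a\,(a^{-1}Zb^{-1})\,b.
\]
Write each $a^{-1}Zb^{-1}$ as such a polynomial. Take the generators as the nonterminals of $G'$, and each monomial on the right, with its multiplicity, as a rule for $Z$. By induction on $|w|$, the number of parse trees of $w$ with root $Z$ in $G'$ is $Z(w)$.
\QED

\noindent
{\bf Proof} of Lemma~\ref{lem:valiant}:
Pad the index set so that its size is a power of two, and keep an accumulator for each sum. Let $I$ and $J$ be dyadic intervals of equal size, with $I$ before $J$. We describe a procedure that computes the entries in $I\times J$ under two assumptions. First, all other entries with both indices in $[\min I,\max J]$ are known. Second, the accumulators in $I\times J$ contain exactly the terms with $\max I<l<\min J$.

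If $|I|=1$, the sums are complete and the entries are computed directly. Otherwise split $I$ into halves $I_1<I_2$ and $J$ into halves $J_1<J_2$. Treat the blocks $I_\mu\times J_\nu$ recursively in the order $(\mu,\nu)=(2,1),(1,1),(2,2),(1,2)$. Before treating a block, add to its accumulators the terms with $l\in I_2$ if $\mu=1$, and the terms with $l\in J_1$ if $\nu=2$. These updates are products of square matrices that are already known, and after them both assumptions hold for the block.

The cost for intervals of size $s$ satisfies $F(s)=4F(s/2)+O(s^{\omega+\eps})$. Since $\omega+\eps>2$, we get $F(s)=O(s^{\omega+\eps})$. To compute the whole tables, solve the two halves of the index set recursively and then apply the procedure to them. The total cost is $O(n^{\omega+\eps})$.
\QED

\section{Proofs of Section~\ref{sec:polygons}}

We use the standard fact that, for a filling, the number of preimages of a point off the boundary curve is the clockwise winding number of the curve around it. In particular, a filling of a simple polygon is a homeomorphism onto the enclosed region.

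\medskip\noindent
{\bf Proof} of Proposition~\ref{propo:fillings}:
Let $d$ be a filling of the walk $W$, and let $F$ be an open face of $\BW$. The set $d^{-1}(F)$ avoids the boundary of the disc. So $d:d^{-1}(F)\to F$ is a proper local homeomorphism, and hence a finite trivial covering. Each inverse branch is 1-Lipschitz for the flat metric, so it extends to the closed hexagon. The extension is injective because it is a right inverse of $d$. The resulting closed hexagons cover the disc, since their union is closed and dense.

Thus $d^{-1}(\BW)$ is a plane graph whose inner faces are hexagons. All its faces are bounded by cycles, so it is 2-connected. Its inner vertices have degree 3. A boundary vertex has degree 3 if the free edge lies to the right of $W$, and degree 2 otherwise. So the graph is a solution for $X$.

Conversely, it is shown in~\cite[Section~3]{BB} that a solution for $X$ has a unique locally injective homomorphism to $\BW$ that takes its labelled boundary to $W$, and that this map takes inner faces to faces. Extending it homeomorphically over each face gives a filling. Every 6-cycle of the patch maps to the boundary of a face of $\BW$, and so bounds a face of the patch by the fact above. Hence isomorphisms of solutions preserve faces, and isomorphic solutions give equivalent fillings. By the uniqueness of the homomorphism, the two constructions are mutually inverse.
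\QED

\noindent
{\bf Proof} of Lemma~\ref{lem:quad}:
Consider a filling with its flat metric. From each $v_i$, in each horizontal direction that points into the disc, draw a segment until it meets the boundary. Call these segments {\em cuts}. The other end of a cut has the same height as $v_i$ and a different position, so it lies in the interior of an edge not incident with $v_i$. For the same reason, two cuts can meet only in a common starting vertex.

The cuts divide the disc into flat discs with all angles at most $\pi$. By Gauss--Bonnet, the boundary of such a piece traces a convex polygon once, so the piece maps homeomorphically onto this polygon. Each $v_i$ and each end of a cut on the boundary of the piece lies on a horizontal side or is a local extremum of the height. So it lies at the top or the bottom of the piece. The piece is therefore a trapezoid, possibly with one base of length zero, whose left side lies in an up edge $e$ and whose right side lies in a down edge $f$. Each base is a vertex or a union of cuts, and contains exactly one vertex by our assumption on heights. Let $v$ and $w$ be the lower and the upper of these vertices.

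Contract a closed subsegment of each edge, containing all ends of cuts on that edge, to a point. The cuts become non-crossing admissible diagonals of $\Pi$, and the piece becomes the quadrilateral $v,e,w,f$. This is a good dissection. It determines the pieces and the way they are glued, so it determines the filling.

Conversely, take a good dissection and one of its quadrilaterals $v,e,w,f$. By admissibility, both $e$ and $f$ span the heights from $v$ to $w$. At their respective heights, $v$ and $w$ lie weakly to the right of $e$ and weakly to the left of $f$ in the plane, with equality only for pairs that are sides of $\Pi$. Since $n\ge3$, not all four pairs are sides. So $e$ and $f$ bound a trapezoid of positive area between these heights.

Each diagonal $\{v,e\}$ gives a horizontal segment in the bases of two trapezoids. In one of the two quadrilaterals $e$ follows $v$, and in the other it precedes $v$. So $v$ is the lower vertex of one and the upper vertex of the other, and the trapezoids lie on opposite sides of the segment. Glue them along it. The gluing pattern is a tree, so we obtain a flat disc, together with a map to the plane that is a local homeomorphism in the interior.

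The quadrilaterals at a corner $e$ of $\Pi$ form a fan, in which consecutive members share a vertex. The heights of these vertices run monotonically from the start of $e$ to its end. So the corresponding sides of the trapezoids tile $e$ in order, with angle $\pi$ at each junction. Hence the boundary of the disc traces $P$. The total angle at $v_i$ is positive and congruent to $\alpha_i$ modulo $2\pi$, so it equals $\alpha_i+2\pi b_i$ for an integer $b_i\ge0$. Gauss--Bonnet gives
\[
\sum_i(\pi-\alpha_i-2\pi b_i)=2\pi,
\]
and (\ref{eq:turn}) forces all $b_i=0$. The map is therefore a filling. Its cuts are exactly the glued segments, so it yields the given dissection.
\QED

\end{document}
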